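# A short proof that category forcing axioms are incompatible

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a simpler proof of the theorem of Asperó and Viale that there are ℵ₁ many ω₁-suitable classes of forcings with pairwise incompatible category forcing axioms. Freezing is reduced to coding one bit, which for the non-proper classes is just a cofinality. Incompatibility is derived directly from resurrection, using at most one measurable cardinal. We also correct one clause of the original statement.

## 1. Results

Let ρ range over the countable indecomposable ordinals (including 1) and the symbol <ω₁. Write ρ-PR and ρ-SP for the ρ-proper and ρ-semiproper forcings, and PR for 1-PR. Write STP for the forcings that preserve Suslin trees, and Bdd for the ω^ω-bounding ones. Asperó and Viale [1] consider these classes:

- (i) PR, PR∩STP, PR∩Bdd and PR∩STP∩Bdd;
- (ii) ρ-PR;
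- (iii) ρ-SP, ρ-SP∩STP, ρ-SP∩Bdd and ρ-SP∩STP∩Bdd;
- (iv) S-cond, the forcings with Shelah's S-condition.

As in [1], suitability refers to Morse–Kelley set theory with axioms describing the constants ω₁ and ρ. For (iii) the theory also asserts a proper class of measurable cardinals.

**Theorem A.** *Over these theories, every class in (i)–(iv) has the freezeability property, and every class in (i)–(iii) is ω₁-suitable.*

**Theorem B.** *Let Γ and Γ′ be different classes from (i)–(iv). If there is a measurable cardinal, then CFA(Γ) and CFA(Γ′) cannot both hold. The measurable is needed only when the classes differ solely in "proper" versus "semiproper".*

These theorems contain every assertion of the two main theorems of [1, §3.2], except that S-cond is ω₁-suitable. That assertion is false. It requires a closure property, left to the reader in [1], which fails:

**Proposition C.** *S-cond, as defined in [1], is not closed under two-step iterations.*

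Proposition C is proved in §6 and is not used elsewhere.

**Previous work.** The only proofs I know are those in [1] and in its successor [2], which treats bounded axioms. In [1], freezeability is obtained from four codings of an entire generic filter, due to Moore, Todorčević–Veličković, Woodin and Foreman–Magidor–Shelah. Incompatibility is proved from a 2-superhuge cardinal and a proper class of supercompacts. That proof uses the consistency and generic absoluteness theorems for category forcing, which [1] states without proof, and results on thin club guessing.

**What is new.**

1. It suffices to code one bit (Lemma 3). For (iii) and (iv) the bit is a cofinality, so the Woodin and Foreman–Magidor–Shelah codings disappear.
2. For (i) and (ii) the bit comes from a colouring obtained by diagonalizing over each countable model. No coding or partition theorem is quoted.
3. Incompatibility uses none of the general theory of category forcing, and no thinness. It already holds for resurrection axioms.

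**Credit for ideas.** The incompatibility of Namba forcing with a collapse is noted in [1], though it is not used there for freezing. Section 4.4 adapts Moore's forcing [10], and Lemma 1 abstracts an argument of Miyamoto and Yorioka presented in [1]. Section 4.5 draws on Galvin's construction under CH [6] and on Todorčević's σ-closed∗ccc arguments (see [12]). Resurrection axioms are due to Hamkins and Johnstone [7], and incompatibilities between their iterated forms are noted in [4]. The five separating statements in §5 are essentially those of [1]. The fourth goes back to Shelah (see [3]), and the forcing for the fifth is analysed in [8].

## 2. Definitions and quoted results

We identify a poset with its Boolean completion. A *model* is a countable K ≺ H_θ, where θ is large and regular. We put δ_K = K∩ω₁.

A *tower of length j* is a continuous sequence ⟨K_l : l ≤ j⟩ of models with ⟨K_m : m ≤ l⟩ ∈ K_{l+1}. We write δ_l for K_l∩ω₁, and assume that K₀ contains all relevant parameters. A poset Q is *ρ-(semi)proper* if, for every tower of length ρ, each p ∈ Q∩K₀ has an extension that is (semi)generic for every K_l. It is *<ω₁-(semi)proper* if this holds for all countable ρ.

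A *filtration* of a set X is a continuous, strictly increasing ω₁-sequence of countable sets with union X. An *approximation* is a continuous, strictly increasing sequence of countable subsets of X, of countable successor length. Approximations are ordered by end-extension.

**The S-condition.** Two players build a tree T in ω rounds. They label its nodes η by conditions p_η that decrease along branches. Player I labels the root, and on later turns extends each terminal node by a nonempty finite segment. Player II gives each terminal node κ immediate successors, for a regular κ ≥ ℵ₂ that may depend on the node. (The bound κ ≤ |Q| imposed in [1] plays no role below.)

A subtree is *full* if each of its nodes has as many immediate successors as in T. Player II wins if, for every full subtree, some condition forces that it has a branch with all labels in the generic filter. The S-condition says that II has a winning strategy whose move at η depends only on the play along η. Clearly σ-closed forcings satisfy it.

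**Suitability.** A complete homomorphism is *Γ-correct* if its generic quotient is forced to lie in Γ. The class Γ has the *freezeability property* if each B ∈ Γ has a Γ-correct k: B → C, with C ∈ Γ, such that i₀k = i₁k for all Γ-correct i₀, i₁: C → D. It is *ω₁-suitable* if, in addition:

- it has an absolutely Σ₂ definition and preserves the background theory;
- it contains the σ-closed forcings and is closed under complete subalgebras, two-step iterations and lottery sums;
- it is weakly iterable: the player controlling the even stages of an iteration can keep it in Γ, while taking direct limits at cofinality ω₁ and at regular λ preceded by algebras of size <λ.

**Quoted results.** We use textbook facts about ccc, Cohen, random and Prikry forcing, ♦ and measurable cardinals. We also use the following results, as does [1].

Call an iteration *standard* if Coll(ω₁, 2^{|P|}) is inserted after each iterand and each limit stage, where P is the iteration so far. Limits have countable support for (i) and (ii), and revised countable support otherwise, in Miyamoto's version for (iii).

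- **(Q1)** For each listed Γ, a standard iteration of members of Γ lies in Γ, and so do its tails. It takes direct limits at the stages specified above. See [11, Chapters III, V, VI, X, XI], [8] and [9]. The first collapse supplies the CH assumed in Miyamoto's bounding theorem.
- **(Q2)** Forcings with the S-condition preserve ω₁, and under CH they add no reals [11, Chapter XI].

For (i)–(iii), every clause of suitability except freezeability is now routine. Membership of B is decided in any sufficiently large H_θ, which gives the definability clause. The theory is preserved because ω₁ is, and by Lévy–Solovay. The properties STP and Bdd compose and pass to intermediate extensions. (Semi)generic conditions for a tower project to subalgebras, compose in two-step iterations, and can be found in one summand of a lottery sum. Weak iterability is (Q1), and σ-closed forcings are covered by the next section.

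## 3. Two lemmas on countable conditions

Let Q ∈ K. A *task* for K is a set of one of two forms:

- D∩K, where D ∈ K is dense open in Q;
- {q ∈ Q∩K : q ⊩ s ∈ Ȧ for some s <_T t}, where T ∈ K is a Suslin tree, Ȧ ∈ K names a maximal antichain of T, and t ∈ T has height δ_K.

There are countably many tasks, and each is open in Q∩K. A condition is *K-complete* if it extends a member of every task. Such a condition is generic for K.

**Lemma 1.**

(a) *For each task E there is a function X ∈ K assigning to every p ∈ Q a countable set X(p) of extensions of p, such that X(p) meets E whenever p ∈ K. In particular, E is dense in Q∩K.*

(b) *Suppose that every pair (p,z) ∈ Q×H_θ lies in a model K such that p has a K-complete extension. Then Q adds no ω-sequences of ordinals, and Q ∈ STP∩Bdd.*

*Proof.* (a) For a task of the first form, choose one extension of p in D. For the second form, consider the nodes u such that some q ≤ p forces some s ≤_T u into Ȧ. They are dense in T. Choose a maximal antichain of such nodes, and let X(p) consist of one witness q for each. By elementarity these choices can be made by functions in K. If p ∈ K, the antichain is a countable element of K, so it lies below level δ_K. Hence t extends one of its members.

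(b) A K-complete q lies in every dense open set of K, which gives distributivity. It also forces every node of T of height δ_K to lie above a member of Ȧ, so Ȧ is countable. Thus T acquires no uncountable antichain. It acquires no cofinal branch either, since nodes splitting off a new branch would form such an antichain. ∎

Call K *closed for Q* if every descending sequence in Q∩K that meets all tasks has a lower bound.

**Lemma 2.** *If all models of a tower are closed for Q, then each p ∈ Q∩K₀ has an extension that is complete for all of them.*

*Proof.* Induct on the length j. For j = 0, descend through the tasks and take a lower bound. For successor j, induction and elementarity give an extension in K_j that is complete for the earlier models. Now apply the case j = 0 to K_j.

For limit j, fix m₀ < m₁ < … cofinal in j. Apply induction and elementarity to the successive blocks of the tower. This gives a descending sequence of conditions q_n ∈ K_{m_n+1}, with q_n complete for K_l whenever l ≤ m_n. Every task for K_j includes a task for an earlier model. So the sequence meets all tasks for K_j and has a lower bound. ∎

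In particular, σ-closed forcings belong to every listed class.

## 4. Proof of Theorem A

### 4.1. One bit suffices

A *switch* for P ∈ Γ is a pair of upward absolute statements Φ₀, Φ₁, with parameters in V, such that:

- **(S1)** over every P-generic extension, each Φ_i can be forced by a member of Γ;
- **(S2)** no extension of V by two successive forcings from Γ satisfies both.

**Lemma 3.** *If every P ∈ Γ has a switch, then Γ has the freezeability property.*

*Proof.* Let B = {b_ξ : ξ < μ} ∈ Γ. Build a standard iteration that begins with B, and let G be the generic filter on B. At step ξ choose, in V, a switch (Φ₀^ξ, Φ₁^ξ) for the iteration built so far. Force Φ₁^ξ if b_ξ ∈ G, and Φ₀^ξ otherwise. Let C be the result and k: B → C the inclusion. By (Q1), C ∈ Γ and k is Γ-correct.

Let i: C → D be Γ-correct and let J be D-generic. Then V[J] is a Γ-extension of V[i⁻¹J]. If ik(b_ξ) ∈ J, then Φ₁^ξ holds in V[i⁻¹J], hence in V[J]. Otherwise Φ₀^ξ holds in both, and Φ₁^ξ fails in V[J] by (S2). Therefore

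$$ik(b_\xi)=\|\Phi_1^\xi\|_D,$$

which does not depend on i. ∎

### 4.2. Classes (iii) and (iv)

Given P, take a regular κ > |P|+ℵ₁, measurable in case (iii). Let Φ₀ say that κ has a cofinal subset of order type ω. Let Φ₁ say that it has one of order type ω₁^V. Together they collapse ω₁, so (S2) holds. The σ-closed forcing Coll(ω₁,κ) forces Φ₁.

In case (iii), force Φ₀ by Prikry forcing with a normal measure U. This adds no subsets of ω₁, so it lies in STP∩Bdd. Given a tower and a condition (s,A) ∈ K₀, the extension (s, ⋂(U∩K_j)) is semigeneric for every K_l. Indeed, each name in K_l for a countable ordinal is decided by some (s,A′) ∈ K_l.

In case (iv), use Namba forcing Nm(κ). Its conditions are the nonempty subtrees of κ^{<ω} in which every node has an extension with κ immediate successors. It forces Φ₀, and it has the S-condition by Shelah's argument [11, XI §4]. At η, player II picks a node s_η of p_η with κ immediate successors, and plays the restrictions of p_η to them. For a full subtree T′, the nodes s_η with η ∈ T′ generate a condition whose restriction to each s_η extends p_η. Below this condition the generic sequence traces the required branch of T′.

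### 4.3. Switches from colourings

Now let P be proper, with generic filter G. Fix the following in V:

- a regular κ > |P|+ℵ₁;
- H = H_{κ⁺}, with a well-ordering ⊲;
- the set S of countable N ≺ (H,∈,⊲). Note that S ⊆ H.

Let c ∈ V assign a colour c(M,N) ∈ {0,1} to each pair M ∈ N from S. For a filtration of H, let S* be the set of its terms of limit index that lie in S. Define:

> Φ_i: there are a filtration of H and a function h on S\*, with h(N) ∈ N for all N, such that c(M,N) = i whenever M ∈ N and h(M) = h(N).

Condition (S2) holds for every c. Suppose a proper extension satisfies both statements. There S is stationary in [H]^ω, and the limit terms of each filtration form a club. Pressing down twice gives a stationary subset of S on which both functions h are defined and constant. This set contains a pair M ∈ N, which must have both colours.

It remains to choose c so that (S1) holds. In any extension of V, let ℂ be the poset of approximations ⟨N_α : α ≤ ν⟩ to H such that N_α ∈ N_{α+1} whenever N_α ∈ S. It is σ-closed. Any condition can be extended by one term that includes a prescribed countable subset of H.

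### 4.4. Class (i)

For each N ∈ S choose d_N: κ → 2 with this property:

> for every F: κ → κ in N and every i < 2, there is ξ ∈ N∩κ such that d_N is constantly i on [ξ,F(ξ)].

There are only countably many pairs (F,i), so we can give them successive disjoint intervals. For countable M ⊆ H, put c(M,N) = d_N(sup(M∩κ)).

In V[G], let Q_i consist of the members of ℂ satisfying the following: for each limit β with N_β ∈ S, we have c(N_α,N_β) = i for all sufficiently large α < β.

Let K be a model in V[G], let N = K∩H, and let p ∈ Q_i∩K. We find a K-complete extension of p.

Suppose first that N ∈ S. We claim that any task E can be met by adding to p only terms M with c(M,N) = i. Take X as in Lemma 1(a). In K, choose for each ξ < κ a one-term extension p_ξ of p whose new term contains ξ. Let F(ξ) < κ bound sup(M∩κ) for all terms M of members of X(p_ξ). Since |P| < κ, we may increase F so that F ∈ V, and by elementarity we may take F ∈ N. Choose ξ ∈ N with d_N constantly i on [ξ,F(ξ)]. Any member of X(p_ξ)∩E proves the claim.

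Descend from p through all the tasks in this way. If N ∉ S, descend through them arbitrarily. In both cases the terms obtained have union N, and putting N on top gives a K-complete condition.

By Lemma 1, Q_i lies in PR∩STP∩Bdd and adds a filtration of H. For N_β ∈ S*, fix α₀ < β beyond which all colours c(N_α,N_β) are i, and choose h(N_β) ∈ N_β∖N_{α₀}. If N_α ∈ N_β and h(N_α) = h(N_β), then α₀ < α < β. Thus Φ_i holds.

### 4.5. Class (ii)

For N ∈ S, let e_N: N → 2 be the ⊲-least function with this property:

> for every countably infinite family Y ∈ N of pairwise disjoint finite sets and every i < 2, e_N is constantly i on infinitely many members of Y.

Such a function exists by diagonalization. Put c(M,N) = e_N(M), and fix i. For finite a, b ⊆ S, say that *b fits a* if M ∈ N and c(M,N) = i for all M ∈ b and N ∈ a.

**(∗)** *If a = {N₁ ∈ … ∈ N_n} ⊆ S, and Y ∈ N₁ is a countably infinite disjoint family of finite subsets of S, then some b ∈ Y fits a.*

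To see this, keep the members of Y on which e_{N₁} is constantly i. They form an infinite family, which belongs to N₂ because e_{N₁} is definable from N₁. Repeat with N₂, and so on.

Add ℵ₁ Cohen reals to V[G], obtaining W. Then force with ℂ as computed in W. Finally, force with the poset R of finite partial functions h: S* → ω such that c(M,N) = i whenever M ∈ N and h(M) = h(N). An unused value can always be assigned, so R adds a total function and forces Φ_i. Both ccc and σ-closed forcings are <ω₁-proper, so it suffices to show that R is ccc.

Any uncountably many conditions of R can be thinned so that their domains form a Δ-system and they agree on its root. If the non-root part of one domain fits that of another, the two conditions are compatible. So the following claim completes the proof.

**Claim.** *ℂ forces that every uncountable family of pairwise disjoint nonempty finite subsets of S\* has members b and a such that b fits a.*

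*Proof.* Work in W, and let p force that Ẋ is such a family. For q ≤ p, call b *possible below q* if some extension of q forces b ∈ Ẋ.

**(†)** *For every countable x ⊆ H, some b possible below q has x ⊆ N for all N ∈ b.*

Indeed, extend q by a term including x. All but countably many members of Ẋ consist of later terms.

Fewer than κ countable sets cannot cover κ. So repeated use of (†) gives a κ-sequence of pairwise disjoint sets possible below q. As W is an extension of V by a forcing of size <κ, one condition in its generic filter decides infinitely many terms of this sequence. Hence there is a countably infinite disjoint family Y_q ∈ V of sets possible below q. Note that Y_q ∈ H.

Take a model K containing these objects. Let 𝒜 consist of all a = {N₁ ∈ … ∈ N_n} ⊆ S with K∩H ⊆ N₁. For a ∈ 𝒜 put

$$D_a=\{r\in\mathbb C\cap K : r\Vdash b\in\dot X\text{ for some }b\in K\text{ that fits }a\}.$$

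If q ≤ p lies in K, then Y_q ∈ N₁ and Y_q ⊆ K. By (∗) and elementarity, D_a is therefore dense below p in ℂ∩K.

Consider the poset ℂ∩K, an enumeration of it, and the relation "r ⊩ b ∈ Ẋ" restricted to K. These are coded by a countable sequence of elements of V. So they lie in an extension of V[G] by countably many of the Cohen reals, and that extension contains every D_a. A further Cohen real yields a descending sequence below p that meets all the D_a. Let q be a lower bound.

By (†), and because S* is linearly ordered by ∈, some r ≤ q forces some a ∈ 𝒜 into Ẋ. Since r extends a member of D_a, it also forces into Ẋ some b that fits a. ∎

Every member of every listed class now has a switch, and Theorem A follows from Lemma 3. ∎

## 5. Proof of Theorem B

### 5.1. Resurrection and five test statements

CFA(Γ) says that each B ∈ Γ maps Γ-correctly into a certain kind of presaturated tower forcing. Such a forcing produces an extension W and an elementary j: V → M with critical point ω₂, where M is closed under ω₁-sequences in W (see [5]). The map j fixes H_{ω₂}^V pointwise, and H_{ω₂}^M = H_{ω₂}^W. So CFA(Γ) implies the following resurrection axiom, which is all we use.

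> RA(Γ): for every B ∈ Γ, some B-generic extension has a further Γ-extension W with H_{ω₂}^V ≺ H_{ω₂}^W.

For a countable indecomposable ρ, put σ = ρ·ω, the next indecomposable ordinal. A *σ-ladder system* is a sequence ⟨C_δ : δ ∈ Z⟩, where Z ⊆ ω₁ and each C_δ is cofinal in δ of order type σ.

Given f: ω₁ → ω₁, call a countable set x of ordinals *tall* if x∩ω₁ is an ordinal and otp(x) > f(x∩ω₁). A *bound* for f is a filtration of some ordinal by tall sets.

Each row below describes a kind of object in H_{ω₂} and what it means to defeat one. A defeated object stays defeated in every extension that preserves ω₁.

| | Object | Defeated by | Δ | Λ |
|---|---|---|---|---|
| 1 | ω₁-list of reals | a real not listed | S-cond | <ω₁-PR∩STP∩Bdd |
| 2 | ω₁-list in ω^ω | a function that no entry dominates | Bdd | <ω₁-PR∩STP |
| 3 | ω₁-tree | an uncountable chain or antichain | STP | <ω₁-PR∩Bdd |
| 4 | σ-ladder system | a club including no C_δ | σ-SP | ρ-PR∩STP∩Bdd |
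| 5 | f: ω₁ → ω₁ | a bound for f | PR | <ω₁-SP∩STP∩Bdd |

Let 𝔸 be the σ-closed forcing that adds g: ω₁ → H_{ω₁} by countable initial segments.

**Lemma 4.** *In each row, every ω₁-preserving extension of V[g] by a forcing in Δ contains an undefeated object.*

**Lemma 5.** *In each row, every object can be defeated by a forcing in Λ. In row 5 we assume a measurable cardinal.*

These lemmas imply Theorem B. Suppose that Γ ⊆ Δ and Λ ⊆ Γ′ for some row. Applying RA(Γ) to 𝔸 shows that V has an undefeated object x. Applying RA(Γ′) to a forcing that defeats x shows that x is already defeated in V, a contradiction.

Any two different listed classes are related in this way, in some order:

- If one is S-cond, use row 1.
- Otherwise, if exactly one requires Bdd, use row 2.
- If exactly one requires STP, use row 3.
- If their indices differ, use row 4 with ρ the smaller index.
- In the remaining case they differ only in PR versus SP, and row 5 applies.

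### 5.2. Proof of Lemma 4

The model V[g] satisfies ♦, so it satisfies CH and has a Suslin tree. With (Q2), this settles rows 1–3.

For the other rows, note that given a tower of length j, any p ∈ 𝔸∩K₀ extends to a condition of length exactly δ_j that is generic for the tower. To obtain it, apply Lemma 2 and truncate. We may then prescribe g(δ_j) freely. In V[g], the K_l[g] form a tower and have the same ordinals as the K_l.

*Row 4.* Let C_δ = g(δ) whenever this is a cofinal subset of δ of order type σ. Let Q̇ name a σ-semiproper forcing, and suppose (p,q̇) ∈ 𝔸∗Q̇ forces that Ḋ is a club. Take a tower of length σ. Extend p as above, prescribing g(δ_σ) = {δ_l : l < σ}. Then extend q̇ to be semigeneric for every K_l[g]. The resulting condition forces every δ_l into Ḋ, so it forces C_{δ_σ} ⊆ Ḋ.

*Row 5.* Let f(δ) = g(δ) if this is an ordinal, and 0 otherwise. Let Q̇ name a proper forcing, and suppose (p,q̇) forces that ⟨ẋ_α⟩ is a bound for f with union λ. Take one model K and put δ = δ_K. Extend p as above, prescribing g(δ) = otp(K∩λ). Then extend q̇ to be generic for K[g]. The resulting condition forces ẋ_δ = K∩λ, which is not tall. This is a contradiction. ∎

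### 5.3. Proof of Lemma 5

For rows 1 and 2 use random and Cohen forcing, respectively. Both are Knaster, so they preserve Suslin trees, and random forcing is bounding. In row 3 an undefeated tree is Suslin. Forcing with its nodes that have uncountably many extensions is ccc, adds no reals, and adds a cofinal branch.

*Row 4.* Let Q consist of the nonempty closed bounded subsets of ω₁ that include no C_δ, ordered by end-extension. A condition p can *skip* any γ > max p, by passing to p∪{γ+1}.

We show that for every tower of length j < σ, each p ∈ Q∩K₀ has an extension with maximum δ_j that is complete for all its models. Follow the induction of Lemma 2. When j is zero or a limit, we need ⋃q_n∪{δ_j} to be a condition, where ⟨q_n⟩ is the descending sequence built there. This is automatic if δ_j ∉ Z. Otherwise it suffices that the sequence skips one point of C_{δ_j}.

If j = 0, begin by skipping any point of C_{δ₀} above max p.

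If j is a limit, then C_{δ_j}∖δ₀ has order type σ > j. So it contains some γ different from all the δ_l. By continuity, δ_m < γ < δ_{m+1} for some m < j. By induction and elementarity, extend p inside K_{m+1} to a condition with maximum δ_m that is complete for the models up to K_m. Skip γ, and then continue through the remaining blocks as in Lemma 2.

Thus Q is ρ-proper, and it lies in STP∩Bdd by Lemma 1. Its generic club defeats the ladder system.

*Row 5.* Let U be a normal measure on κ, and let Q consist of the approximations to κ with tall terms. Every countable subset of κ is included in a tall one. Call a model K tall if K∩κ is tall. Tall models are closed for Q, since K∩κ can be put on top of a sequence that meets all tasks.

For countable I ⊆ κ, put

$$K(I)=\{F(s): F\in K\text{ is a function on }[\kappa]^{<\omega},\ s\in[I]^{<\omega}\}.$$

By the Tarski–Vaught test, this is the least model including K∪I. If I ⊆ ⋂(U∩K), then K(I)∩ω₁ = δ_K. Indeed, by Rowbottom's theorem each F: [κ]^n → ω₁ in K is constant on [A]^n for some A ∈ U∩K, and the constant lies in K.

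An *enlargement* of a tower ⟨K_l : l ≤ j⟩ is a tower of tall models of the form K_l(I_l), with the same ordinals δ_l. This notion is first order over H_θ. So a model that contains a tower also contains an enlargement of it, if one exists.

We prove by induction on j that enlargements exist. Choose a countable I ⊆ ⋂(U∩K_j) of order type greater than f(δ_j). The last model will be K_j(I), which is tall. This settles j = 0. For successor j, enlarge the earlier part of the tower inside K_j.

For limit j, take m₀ < m₁ < … cofinal in j, and put m_{−1} = −1. Write I as the union of increasing finite sets s_n. The block

$$\langle K_l(s_n): m_{n-1}<l\le m_n\rangle$$

is a shorter tower with the same ordinals δ_l, and it belongs to K_{m_n+1}(s_n). Enlarge it inside that model, which is included in the first model of the next block. The enlarged blocks concatenate, and the union of their models is K_j(I). Putting K_j(I) on top completes the induction.

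Now apply Lemma 2 to an enlargement. A condition generic for its models is semigeneric for the original models, because the δ_l are unchanged. So Q is <ω₁-semiproper. By Lemma 1, Q lies in STP∩Bdd and adds no ω-sequences. Its generic object is therefore a filtration of κ, and this is a bound for f. ∎

This completes the proof of Theorem B.

## 6. Proof of Proposition C

We use a tree-thinning argument in the style of Rubin and Shelah (see [11, Chapter XI]).

Let λ = ℵ_{ω₁}, and force with Coll(ω₂,λ) followed by Nm(ω₂). Both steps have the S-condition. The first preserves ω₂ and adds a surjection ω₂ → λ whose proper initial segments lie in V. The second gives ω₂^V cofinality ω. So there are names ẋ_n for ground-model sets, each of size at most ℵ₁ in V, whose union is λ.

In the game for the two-step iteration, let player I decide ẋ_n on his n-th turn. Let T be the resulting tree, however II plays. Let x_η be the union of the values of those ẋ_n that p_η decides, so |x_η| ≤ ℵ₁. Along a branch whose labels lie in the generic filter, the sets x_η cover λ. So II loses if we find a full subtree whose sets x_η all omit some γ < λ.

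Let Z be a set of nodes of a full subtree. A *trap* for Z assigns to each node η a set A_η of immediate successors, of smaller cardinality than the set of all of them. We require that every branch entering no A_η meets Z. Either Z has a trap, or some further full subtree misses Z. This follows from determinacy of the open game in which one player forbids a small set of successors and the other moves to a remaining one.

For each of the ℵ₁ regular cardinals ν ∈ [ℵ₂,λ), let Z_ν be the set of nodes with exactly ν immediate successors. Suppose all the Z_ν had traps. Every splitting has regular size at least ℵ₂, so one branch avoids the forbidden sets of all these traps. That branch would meet uncountably many disjoint sets, which is impossible. Hence some full subtree T′ misses some Z_ν.

Now suppose that for every γ < ν the set {η ∈ T′ : γ ∈ x_η} has a trap A^γ in T′. At each node with more than ν successors, keep just one successor, outside all the sets A^γ_η. Every node of the pruned tree has fewer than ν successors, so the tree has fewer than ν nodes. Some γ < ν therefore lies in none of its sets x_η. But the pruned tree has a branch avoiding A^γ, a contradiction.

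So for some γ there is a full subtree whose sets x_η all omit γ, as required. ∎
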